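\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sbd}{\operatorname{sb}}
\renewcommand{\Pr}{\mathrm{Pr}}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\LL}{\mathbb L}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{\large\bf Singular limit of the spectrum and of Hopf bifurcation for artificial compressible convection equations around arbitrary stationary states}
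\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The artificial compressible system for doubly diffusive convection is linearized at an arbitrary stationary state, in a bounded Lipschitz domain or a periodic layer of dimension two or three. The behavior of the spectrum as the artificial Mach number $\ep$ tends to zero is determined in every right half-plane, with multiplicities and uniform resolvent bounds. If no boundary component carries a net flux, acoustic modes are damped at an explicit rate that does not depend on the state. Stability is then inherited from the incompressible system without any smallness condition. An example shows that the flux condition cannot be dropped. At a Hopf point, the time periodic linearized operator is analyzed up to its optimal spectral gap, and the bifurcating solutions are shown to converge at the rate $\ep^2$ and to keep their spectral stability.
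\end{abstract}

\section{Introduction}

We study the limit $\ep\to0$ in the system
\begin{align}
\ep^2\del_t\phi+\dv\bw&=0,\label{1.1}\\
\del_t\bw-\Pr\Delta\bw+\Pr\nabla\phi-\Pr(\cR_1\theta-\cR_2\psi)\bm e_n\qquad&\notag\\
+\bv_*\cdot\nabla\bw+\bw\cdot\nabla\bv_*+\bw\cdot\nabla\bw&=\bm0,\label{1.2}\\
\del_t\theta-\Delta\theta+\bv_*\cdot\nabla\theta+\bw\cdot\nabla\theta_*+\bw\cdot\nabla\theta&=0,\label{1.3}\\
\del_t\psi-d\Delta\psi+\bv_*\cdot\nabla\psi+\bw\cdot\nabla\psi_*+\bw\cdot\nabla\psi&=0\label{1.4}
\end{align}
in dimension $n=2,3$. It governs the perturbations $\phi,\bw,\theta,\psi$ of pressure, velocity, temperature and solute concentration around a stationary state $\bu_*=(\bv_*,\theta_*,\psi_*)$. The Prandtl number $\Pr$ and the Lewis number $d$ are positive, and $\cR_1^2,\cR_2^2$ are the Rayleigh numbers. For $\ep=0$ the flow is incompressible. For $\ep>0$ one has the artificial compressible system of Chorin \cite{Ch} and Temam \cite{Te}. The choice $\cR_1=\cR_2=0$ covers the Navier--Stokes equations.

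The domain $\Omega$ is either a \emph{container}, meaning a bounded Lipschitz domain with rigid boundary, or a \emph{layer} $\prod_{j<n}(\mathbb R/l_j\mathbb Z)\times(0,1)$, each face of which is rigid or slip. We impose $\theta=\psi=0$ on $\del\Omega$, $\bw=\bm0$ on rigid parts, and $w^n=\del_{x_n}w^j=0$ $(j<n)$ on slip faces. We assume only that $\bu_*\in H^1(\Omega)$ is real, that $\dv\bv_*=0$, and that $\bv_*\cdot\bm\nu=0$ on slip faces, where $\bm\nu$ is the outer normal. Several results use the flux condition
\begin{equation}\label{flux}
\int_\Gamma\bv_*\cdot\bm\nu\,dS=0\quad\text{for each connected component $\Gamma$ of $\del\Omega$}.
\end{equation}
It holds whenever the walls are impermeable or $\del\Omega$ is connected.

Let us recall what is known. Kagei and Nishida \cite{KN} and Kagei, Nishida and Teramoto \cite{KNT} split the linearized spectrum near the imaginary axis into two parts. One is a perturbation of the incompressible spectrum, and the other has imaginary parts of order $\ep^{-1}$. They showed that incompressible stability carries over to small $\ep$ if the stationary flow satisfies an additional criterion of energy type, which controls the second part. Teramoto \cite{Ter} treated stationary bifurcation.

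Hopf bifurcation was studied by Hsia, Kagei, Nishida and Teramoto \cite{I,II} in what we call the \emph{symmetric case}. There $\Omega=(\mathbb R/\frac{2\pi}\alpha\mathbb Z)\times(0,1)$, both faces are slip, $\bu_*=(\bm0,-\cR_1x_2,-\cR_2x_2)$ is the motionless state, $w^1$ is odd in $x_1$, and the other unknowns are even. The main results of \cite{I} give the critical eigenvalues up to $O(\ep^2)$, an unspecified spectral gap independent of $\ep$, and $\ep$-weighted estimates for the time periodic linearized problem. Bifurcation, convergence and stability are deduced in \cite{II}, where it is pointed out that the argument relies on $n=2$ and has no straightforward extension to $n=3$.

The present paper improves these results as follows.
\begin{itemize}
\item Theorem \ref{T1} locates the whole spectrum in any right half-plane, including its fast part, for all the domains and states above.
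\item Theorem \ref{T2} shows that under \eqref{flux} the criterion of \cite{KN,KNT} is unnecessary, however large $\bu_*$ is. Without \eqref{flux}, a stable incompressible flow can be unstable for every small $\ep>0$.
\item Theorem \ref{T3} extends the analysis at criticality of \cite{I} to this generality and identifies the optimal gap. In the symmetric case, Corollary \ref{C} recovers the weighted estimate of \cite{I} and adds an $H^2$ estimate without the factor $\ep^{-1}$.
\item Theorem \ref{T4} treats the nonlinear problem in the same generality, including $n=3$.
\end{itemize}

The main observation is that, under \eqref{flux}, the basic flow exchanges no energy with those acoustic modes that are compatible with the boundary condition (Lemma \ref{L1}). A compactness argument shows that no other acoustic modes matter. The analogous cancellation without boundaries is known in the low Mach number limit \cite{Ma}, and the role of modes compatible with the no-slip condition was discovered in \cite{DGLM}. We take from \cite{KN,I} the $\ep$-weighted energy norm, the treatment of $\ep^2$ as a regular perturbation at bounded frequencies, and the inclusion of the unknown period in the principal part. Resolvent bounds by contradiction, the passage from such bounds to decay, and the reduction at a Hopf point are classical techniques \cite{LZ,Pr,CR}.

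Section 2 fixes the notation, and Section 3 introduces the limit operators. The results are stated in Section 4 and proved in Sections 5--7.

\section{Preliminaries}

Functions are complex valued unless called real. We equip $\bm X=L^2(\Omega)^{n+2}$ with the inner product
\[
(\bu,\bu')=\Pr^{-1}(\bw,\bw')+(\theta,\theta')+(\psi,\psi'),\qquad\bu=(\bw,\theta,\psi).
\]
Let $\bm W$ consist of the $\bw\in H^1(\Omega)^n$ with $\bw=\bm0$ on rigid parts and $w^n=0$ on slip faces. Let $L^2_0$ be the mean-free subspace of $L^2(\Omega)$, and put
\[
\bm V=\bm W\times H^1_0\times H^1_0,\qquad X=L^2_0\times\bm X,\qquad V=L^2_0\times\bm V .
\]
Then $V\subset X\subset V^*=L^2_0\times\bm V^*$, where $*$ denotes the antidual and $\langle\cdot,\cdot\rangle$ the pairing. The norms of $L^2$, $\bm X$ and $X$ are all written $\|\cdot\|$. The symbol $\mathfrak B$ denotes spaces of bounded operators. Constants $C$ never depend on $\ep$.

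Set $\bm N(\bu,\bu')=(\bw\cdot\nabla)\bu'$. Since
\[
|(\bm N(\bu,\bu'),\bu'')|\le C\|\bw\|_{L^4}\|\nabla\bu'\|\,\|\bu''\|_{L^4},
\]
the map $\bm N:H^1\times H^1\to\bm V^*$ is bounded. For $u=(\phi,\bu)$ and $u'=(\phi',\bu')$ in $V$, define $N(u,u')=(0,\bm N(\bu,\bu'))$ and
\begin{align*}
\langle Su,u'\rangle&=(\dv\bw,\phi')-(\phi,\dv\bw'),\\
\langle Au,u'\rangle&=(\nabla\bw,\nabla\bw')+(\nabla\theta,\nabla\theta')+d(\nabla\psi,\nabla\psi')\\
&\quad-(\cR_1\theta-\cR_2\psi,w'^n)+(\bm N(\bu_*,\bu)+\bm N(\bu,\bu_*),\bu').
\end{align*}
The form of $S$ is skew-Hermitian. Because $H^1\subset L^4$ is compact, there are $c_0,C_0>0$ with
\begin{equation}\label{gard}
\re\langle Au,u\rangle\ge c_0\|\bu\|_{\bm V}^2-C_0\|\bu\|^2 .
\end{equation}
The divergence has a bounded right inverse $\mathcal B:L^2_0\to H^1_0(\Omega)^n$ \cite[Theorem III.3.1]{Ga}; in a layer one applies this on a period cell. Consequently
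\begin{equation}\label{infsup}
\|\phi\|\le C\|S(\phi,\bm0)\|_{V^*}.
\end{equation}

Let $D_\ep(\phi,\bu)=(\ep\phi,\bu)$. In the variable $U=D_\ep u$, the linearization of \eqref{1.1}--\eqref{1.4} is
\[
\del_tU+L^\ep U=0,\qquad L^\ep=\ep^{-1}S+A:V\to V^* .
\]
The part of $L^\ep$ in $X$ is denoted by the same symbol. By \eqref{gard}, $-L^\ep$ generates an analytic semigroup with $\|e^{-tL^\ep}\|\le e^{C_0t}$. A number $\lambda$ lies outside $\sigma(-L^\ep)$ exactly when $\lambda+L^\ep:V\to V^*$ is bijective. We write $\sbd(T)=\sup\re\sigma(T)$, with $\sup\emptyset=-\infty$.

In the symmetric case, all spaces are restricted to functions of the stated parity and $\mathcal B$ is symmetrized. Every statement and proof below applies to this case too.

Finally, $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $L^2(E)=L^2(\mathbb T;E)$. A function on $\mathbb T$ is expanded as $U=\sum_ke^{ikt}U_k$.

\section{Spectra of the incompressible and acoustic limit operators}

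For $\gamma\in\mathbb R$ set
\[
E_\gamma=\{e\in V;\ (S+i\gamma)e=0\}.
\]
Let $\Pi_\gamma$ be the orthogonal projection of $X$ onto the closure of $E_\gamma$. Let $A_\gamma$ be the operator in that closure associated with the form $\langle A\cdot,\cdot\rangle$ on $E_\gamma$.

By \eqref{infsup}, $E_0=\{(0,\bu)\in V;\ \dv\bw=0\}$. Thus $\LL:=A_0$ is the linearized operator of the incompressible system. It is sectorial and has compact resolvent.

For $\gamma\ne0$, the space $E_\gamma$ consists of the vectors
\begin{equation}\label{modes}
e=(q,\bw,0,0),\quad\bw=\frac{i\Pr}\gamma\nabla q,\quad-\Delta q=\mu q,\quad\nabla q\in\bm W,
\end{equation}
where $\mu=\gamma^2/\Pr$. In particular $q$ is a Neumann eigenfunction. Hence $E_\gamma$ has finite dimension and is trivial outside a discrete set of $\gamma$. Moreover,
\[
\dv\bw=-i\gamma q,\qquad\|\bw\|^2=\Pr\|q\|^2,\qquad\|e\|^2=2\|q\|^2 .
\]
By \eqref{gard}, $\re(A_\gamma e,e)\ge(c\gamma^2-C_0)\|e\|^2$ for some $c>0$. So only finitely many pairs $(\gamma,\zeta)$ with $\zeta\in\sigma(-A_\gamma)$ have $\zeta$ in a given right half-plane. We define
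\[
\kappa_*=\inf\{\re\zeta;\ \zeta\in\sigma(A_\gamma),\ \gamma\neq0\}.
\]
Let $\mu_*$ be the least $\mu>0$ for which \eqref{modes} has a solution $q\ne0$. Both numbers are $+\infty$ if there is no such $\mu$.

\begin{lem}\label{L1}
For $\gamma\neq0$ and $e$ as in \eqref{modes},
\[
\re(A_\gamma e,e)=\gamma^2\|q\|^2+\frac12\int_{\del\Omega}(\bv_*\cdot\bm\nu)|q|^2\,dS .
\]
Under \eqref{flux}, $A_\gamma-\gamma^2/2$ is skew-Hermitian, and $\kappa_*=\frac12\Pr\,\mu_*>0$.
\end{lem}

\pf{Proof}
Every $\bw\in\bm W$ satisfies $\sum_{j,k}(\del_jw^k,\del_kw^j)=\|\dv\bw\|^2$. For smooth fields the two sides differ by the boundary integral of $(\bw\cdot\nabla\ov\bw)\cdot\bm\nu-(\bw\cdot\bm\nu)\dv\ov\bw$. This vanishes on rigid parts and on flat slip faces, and the general case follows by density. For the field in \eqref{modes} the matrix $\nabla\bw$ is symmetric, so $\|\nabla\bw\|^2=\gamma^2\|q\|^2$.

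The same symmetry gives
\[
(\bv_*\cdot\nabla\bw+\bw\cdot\nabla\bv_*)^k=\del_k(\bv_*\cdot\bw)+\sum_jw^j(\del_jv_*^k-\del_kv_*^j).
\]
The matrix in the last term is real and antisymmetric, so it contributes nothing to the real part of the product with $\bw$. Since $\bw\cdot\bm\nu=0$ on $\del\Omega$,
\begin{align*}
\Pr^{-1}\re(\bv_*\cdot\nabla\bw+\bw\cdot\nabla\bv_*,\bw)&=-\Pr^{-1}\re(\bv_*\cdot\bw,\dv\bw)\\
&=\re(\bv_*\cdot\nabla q,q)=\frac12\int_{\del\Omega}(\bv_*\cdot\bm\nu)|q|^2\,dS .
\end{align*}
The integrations by parts are justified by density, since $\bv_*,\bw,q\in H^1\subset L^6$. This proves the identity.

On a rigid component $\nabla q=\bm0$, so $q$ is constant there. On a slip face $\bv_*\cdot\bm\nu=0$. Hence \eqref{flux} makes the boundary integral vanish.
\qed

\begin{rem}\label{R1}\rm
In the symmetric case $\mu_*=\min\{\alpha^2,\pi^2\}$. In a layer or a rectangular box, separation of variables shows that a Neumann eigenfunction which is constant on one face depends only on the coordinate normal to that face. Hence $\mu_*=\pi^2$ for a layer with a rigid face, and $\mu_*=+\infty$ for a box.
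\end{rem}

For the bifurcation problem, let $(\cR_1,\cR_2,\bu_*)\in\mathbb R^2\times H^1$ depend analytically on a real parameter $\eta$ near $0$. We write $A(\eta)$, $L^\ep(\eta)$ and $\LL(\eta)$, and we take $\kappa_*$ at $\eta=0$. Our hypothesis concerns only the incompressible problem.

\medskip\noindent
{\bf(H)} Condition \eqref{flux} holds at $\eta=0$. The operator $-\LL(0)$ has algebraically simple eigenvalues $\pm ia$ with $a>0$, and the supremum $-\Lambda$ of the real parts of its other eigenvalues is negative. The eigenvalue continuing $ia$ has a real part with nonzero $\eta$-derivative at $0$.

\begin{prop}[\cite{BHMW}; see {\cite[Proposition 3.1]{I}}]\label{P1}
In the symmetric case, let $\Pr>1$ and $0<d<1$. For $\cR_2$ in a certain interval there is $\cR_{1,c}$ such that {\rm(H)} holds with $\eta=\cR_1-\cR_{1,c}$.
\end{prop}

We do not verify (H) in other settings.

\section{Main results}

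The first theorem needs neither \eqref{flux} nor (H). Put
\[
\Sigma^\ep=\bigcup_{\gamma\in\mathbb R}\Big(\frac{i\gamma}\ep+\sigma(-A_\gamma)\Big).
\]

\begin{thm}\label{T1}
{\rm(i)} Given $K,r>0$, there are $\ep_1,C>0$ such that
\begin{equation}\label{res}
\|(\lambda+L^\ep)^{-1}\|_{\mathfrak B(V^*,V)}\le C
\end{equation}
whenever $0<\ep\le\ep_1$, $\re\lambda\ge-K$ and $\operatorname{dist}(\lambda,\Sigma^\ep)\ge r$.

{\rm(ii)} Let $\zeta_0$ be an eigenvalue of $-A_\gamma$ of algebraic multiplicity $m$, and the only one in $\{|\zeta-\zeta_0|\le r\}$. For small $\ep$, the spectrum of $-L^\ep$ in the disc $\{|\lambda-i\gamma/\ep-\zeta_0|<r\}$ consists of exactly $m$ eigenvalues, counted with multiplicity.

{\rm(iii)} Let $\kappa<\kappa_*$, and suppose that $-\LL$ has no eigenvalue with real part $-\kappa$. For small $\ep$, let $P^\ep$ be the spectral projection of $-L^\ep$ for $\{\re\lambda>-\kappa\}$. It has the same rank as the corresponding projection of $-\LL$, and
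\[
\|e^{-tL^\ep}(I-P^\ep)\|_{\mathfrak B(X)}\le Ce^{-\kappa t}\qquad(t\ge0).
\]
\end{thm}

\begin{thm}\label{T2}
{\rm(i)} $\displaystyle\lim_{\ep\to0}\sbd(-L^\ep)=\max\{\sbd(-\LL),-\kappa_*\}$.

{\rm(ii)} Assume \eqref{flux}. If $\sbd(-\LL)<0$, then for every $\kappa<\min\{-\sbd(-\LL),\frac12\Pr\,\mu_*\}$ one has $\|e^{-tL^\ep}\|\le Ce^{-\kappa t}$ for all $t\ge0$ and all small $\ep$. If $\sbd(-\LL)>0$, then $\sbd(-L^\ep)>0$ for all small $\ep$.

{\rm(iii)} There is a stationary solution of the unforced Navier--Stokes equations in a planar annulus, violating \eqref{flux}, for which $\sbd(-\LL)<0<\lim_{\ep\to0}\sbd(-L^\ep)$.
\end{thm}

We next assume (H) and fix any $\kappa$ with
\[
0<\kappa<\min\{\Lambda,\kappa_*\},\qquad\kappa_*=\tfrac12\Pr\,\mu_* .
\]
Write $s=\ep^2$ and $M_s(\phi,\bu)=(s\phi,\bu)$. The time periodic operator is
\[
B^\ep(\omega,\eta)=\omega\del_t+L^\ep(\eta).
\]
As an operator in $L^2(X)$, its domain consists of those $U\in L^2(V)$ that it maps into $L^2(X)$.

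\begin{thm}\label{T3}
There are $\ep_1,\eta_1>0$ such that the following holds for $0<\ep\le\ep_1$ and $|\eta|\le\eta_1$.

{\rm(i)} The spectrum of $-L^\ep(\eta)$ in $\{\re\lambda\ge-\kappa\}$ consists of two simple eigenvalues $\lambda_+(s,\eta)$ and $\lambda_-=\ov{\lambda_+}$. Their eigenprojections are
\[
P_\pm=\langle\,\cdot\,,D_\ep u_\pm^*\rangle D_\ep u_\pm,\qquad u_-=\ov{u_+},\quad u_-^*=\ov{u_+^*}.
\]
The functions $\lambda_+$ and $u_+,u_+^*\in V$ are real analytic in $(s,\eta)$ near $(0,0)$. At $s=0$ they are the incompressible eigenvalue and eigenfunctions, pressures $\phi_+,\phi_+^*$ included. At $(0,0)$,
\begin{equation}\label{der}
\del_s\lambda_+=-ia\,(\phi_+,\phi_+^*).
\end{equation}
There are real analytic functions $\omega_c(s),\eta_c(s)$ with $\omega_c(0)=a$, $\eta_c(0)=0$ and $\lambda_+(s,\eta_c(s))=i\omega_c(s)$.

{\rm(ii)} Let $\mathcal PU=e^{it}P_+U_1+e^{-it}P_-U_{-1}$ and $\omega\in[\frac23a,2a]$. For each $F\in L^2(V^*)$ with $\mathcal PF=0$, there is a unique $U\in L^2(V)$ with $B^\ep(\omega,\eta)U=F$ and $\mathcal PU=0$. It satisfies
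\begin{equation}\label{per}
\sup_t\|U(t)\|+\|U\|_{L^2(V)}\le C\|F\|_{L^2(V^*)} .
\end{equation}

{\rm(iii)} The spectrum of $-B^\ep(\omega_c(s),\eta_c(s))$ in $\{\re\lambda\ge-\kappa\}$ is $i\omega_c(s)\mathbb Z$. Each of these points is a semisimple eigenvalue of multiplicity two. For any fixed $\kappa>\min\{\Lambda,\kappa_*\}$, this description fails for all small $\ep$.
\end{thm}

\begin{cor}\label{C}
In the situation of Proposition \ref{P1}, one has $\kappa_*=\frac12\Pr\min\{\alpha^2,\pi^2\}$ and $(\omega_c'(0),\eta_c'(0))\ne(0,0)$. For $U=(\ep\phi,\bu)$ and $F=(\ep f,\bm F)$ as in Theorem \ref{T3}\,{\rm(ii)},
\begin{equation}\label{H2}
\sup_t\big(\ep\|\phi\|_{H^1}+\|\bu\|_{H^1}\big)+\|\bu\|_{L^2(H^2)}\le C\big(\ep\|f\|_{L^2(H^1)}+\|\bm F\|_{L^2(L^2)}\big)
\end{equation}
and
\begin{multline}\label{old}
\sup_t\|(\ep^2\nabla\phi,\ep\nabla\bu)\|+\|(\ep\nabla\phi,\ep^2\del_t\phi,\ep^3\del_t\nabla\phi,\ep\del_t\bu,\ep\nabla^2\bu)\|_{L^2(L^2)}\\
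\le C\big(\|F\|_{L^2(V^*)}+\|(\ep^3\nabla f,\ep\bm F)\|_{L^2(L^2)}\big),
\end{multline}
whenever the right-hand sides are finite.
\end{cor}

Together, \eqref{per} and \eqref{old} are the estimate $|||u|||_{\ep,\mathcal Y_a}\le C|||F|||_{\ep,\mathcal X_a}$ of \cite[Theorem 4.2 and Lemma 4.3]{I}. For $f=0$, that estimate bounds $\|\bu\|_{L^2(H^2)}$ by $C\ep^{-1}\|\bm F\|_{L^2(L^2)}$, whereas \eqref{H2} has no such loss. The corollary also shows that the critical point moves by exactly the order $\ep^2$.

Finally, solutions of \eqref{1.1}--\eqref{1.4} with period $2\pi/\omega$ correspond to real solutions on $\mathbb T$ of
\begin{equation}\label{NL}
\omega M_s\del_tu+(S+A(\eta))u+N(u,u)=0 .
\end{equation}
Here $s=0$ is allowed. The Landau coefficient $\beta(s)$, defined in \eqref{beta} below, is analytic in $s$, and $\beta(0)$ is that of the incompressible problem.

\begin{thm}\label{T4}
Assume {\rm(H)}. There are $\ep_1,\delta_1,r_1>0$ with the following properties.

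{\rm(i)} For $0\le\ep\le\ep_1$ and $|\delta|\le\delta_1$, equation \eqref{NL} has a solution $(\omega^\ep_\delta,\eta^\ep_\delta,u^\ep_\delta)$ with $u^\ep_\delta\in C^\infty(\mathbb T;V)$ and, uniformly in $\ep$,
\[
u^\ep_\delta=2\delta\re(e^{it}u_+)+O(\delta^2),\qquad\re\lambda_+(s,\eta^\ep_\delta)=\re\beta(s)\,\delta^2+O(\delta^3).
\]
Every real solution with $u\neq0$ and $|\omega-a|+|\eta|+\|\bu\|_{H^1(\mathbb T;\bm V)}\le r_1$ is a time translate of one of these.

{\rm(ii)} For every $m\ge0$,
\begin{gather*}
\|u^\ep_\delta-u^0_\delta\|_{C^m(\mathbb T;V)}\le C_m\ep^2|\delta|,\\
|\omega^\ep_\delta-\omega_c(s)-\omega^0_\delta+a|+|\eta^\ep_\delta-\eta_c(s)-\eta^0_\delta|\le C\ep^2\delta^2 .
\end{gather*}

{\rm(iii)} Suppose that $\re\beta(0)\ne0$, $\ep>0$ and $\delta\neq0$. Let
\[
B^\ep_\delta=B^\ep(\omega^\ep_\delta,\eta^\ep_\delta)+N(u^\ep_\delta,\cdot)+N(\cdot,u^\ep_\delta).
\]
The spectrum of $-B^\ep_\delta$ in $\{\re\lambda\ge-\kappa\}$ is $\{0,\lambda^\ep_\delta\}+i\omega^\ep_\delta\mathbb Z$, where $\lambda^\ep_\delta=-2\re\beta(s)\,\delta^2+O(\delta^3)$ uniformly in $\ep$. Thus the periodic solution is spectrally stable if $\re\beta(0)>0$ and unstable if $\re\beta(0)<0$.
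\end{thm}

The convergence in (ii) includes the pressure, with no weight.

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

Let $U=(\rho,\bu)\in V$ and $F=(\lambda+L^\ep)U$, where $\re\lambda\ge-K$. Taking the real part of $\langle F,U\rangle$ and using \eqref{gard}, we get
\begin{equation}\label{5.1}
\|U\|_V\le C(\|U\|+\|F\|_{V^*}).
\end{equation}
The velocity equation and \eqref{infsup} give
\[
\|\rho\|\le C\ep(|\lambda|\|\bu\|+\|\bu\|_{\bm V}+\|F\|_{V^*}).
\]
For $\ep$ small, depending on $K$, it follows that
\[
\|U\|_V\le C\big((1+\ep|\lambda|)\|\bu\|+\|F\|_{V^*}\big).
\]
The map $U\mapsto\bu$ is compact from $V$ to $\bm X$, so $\lambda+L^\ep:V\to V^*$ is semi-Fredholm. For $\re\lambda\ge C_0+1$ it is invertible, with a uniformly bounded inverse, by the Lax--Milgram theorem. The index is locally constant \cite[Chapter IV, \S5]{Ka}, so it is zero throughout $\{\re\lambda\ge-K\}$.

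\begin{lem}\label{L2}
Let $\ep_j\to0$ and let $\re\lambda_j$ be bounded. Suppose that $U_j\rightharpoonup U$ in $V$ and $F_j=(\lambda_j+L^{\ep_j})U_j\rightharpoonup F$ in $V^*$.

{\rm(i)} If $\ep_j|\lambda_j|\to\infty$, then $U_j\to0$ in $X$.

{\rm(ii)} If $\ep_j\lambda_j\to i\gamma$, then $U\in E_\gamma$ and $U_j\to U$ in $X$. Put $\zeta_j=\lambda_j-i\gamma/\ep_j$. If $|\zeta_j|\to\infty$, then $U=0$. If $\zeta_j\to\zeta$, then
\[
\zeta(U,e)+\langle AU,e\rangle=\langle F,e\rangle\qquad(e\in E_\gamma).
\]
\end{lem}

\pf{Proof}
Write $U_j=(\rho_j,\bu_j)$. Rellich's theorem gives $\bu_j\to\bu$ in $\bm X$. Also
\begin{equation}\label{5.2}
(\ep_j\lambda_j+S)U_j=\ep_j(F_j-AU_j)\to0\quad\text{in }V^*.
\end{equation}
In case (i), dividing by $\ep_j\lambda_j$ shows that $U_j\to0$ in $V^*$. Hence $\rho_j\to0$ in $L^2$ and $\bu=\bm0$.

In case (ii), \eqref{5.2} gives $U\in E_\gamma$. Its velocity component shows that $S(\rho_j,\bm0)$ converges strongly in $V^*$, so $\rho_j$ converges strongly by \eqref{infsup}. For $e\in E_\gamma$, skew symmetry gives $\langle SU_j,e\rangle=-i\gamma(U_j,e)$. Therefore
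\[
\zeta_j(U_j,e)+\langle AU_j,e\rangle=\langle F_j,e\rangle .
\]
If $|\zeta_j|\to\infty$, divide by $\zeta_j$ and take $e=U$. Otherwise pass to the limit.
\qed

\pf{Proof of Theorem \ref{T1}}
(i) Since the index is zero, it suffices to prove $\|U\|_V\le C\|F\|_{V^*}$. Suppose this fails. Then there are $\ep_j\to0$, numbers $\lambda_j$ with
\[
-K\le\re\lambda_j\le C_0+1,\qquad\operatorname{dist}(\lambda_j,\Sigma^{\ep_j})\ge r,
\]
and $U_j$ with $\|U_j\|_V=1$ and $F_j\to0$ in $V^*$. A subsequence falls under one of the cases of Lemma \ref{L2}. In the case $\zeta_j\to\zeta$ we have $\operatorname{dist}(\zeta,\sigma(-A_\gamma))\ge r$, so $U=0$ there as well. Thus $U_j\to0$ in $X$ in every case, which contradicts \eqref{5.1}.

(ii) Let $|\zeta-\zeta_0|=r$. By the finiteness noted in Section 3, the distance of $\zeta+i\gamma/\ep$ from $\Sigma^\ep$ is bounded below for small $\ep$, uniformly in $\zeta$. So \eqref{res} holds at these points. We claim that
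\begin{equation}\label{5.3}
(\zeta+i\gamma/\ep+L^\ep)^{-1}\to(\zeta+A_\gamma)^{-1}\Pi_\gamma\quad\text{in }\mathfrak B(X).
\end{equation}
Let $\ep_j\to0$ and $F_j\rightharpoonup F$ in $X$. By \eqref{res} and Lemma \ref{L2}, the left side applied to $F_j$ converges in $X$ to $(\zeta+A_\gamma)^{-1}\Pi_\gamma F$. The right side is compact, so applied to $F_j$ it has the same limit. This proves \eqref{5.3}.

Integrating over the circle, we see by dominated convergence that the Riesz projections converge in norm. Their ranks therefore agree for small $\ep$.

(iii) Surround the eigenvalues of $-\LL$ in $\{\re\lambda>-\kappa\}$ by small disjoint discs contained in this half-plane. The other points of $\Sigma^\ep$ stay at a positive distance from the half-plane. By (i) and (ii), $P^\ep$ is the sum of the Riesz projections of the discs. It has the asserted rank and is uniformly bounded in $\mathfrak B(V^*,V)$.

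Put $Q=I-P^\ep$. The function $(\lambda+L^\ep)^{-1}Q$ extends holomorphically into the discs, so the maximum principle gives
\begin{equation}\label{5.4}
\sup_{\re\lambda\ge-\kappa}\|(\lambda+L^\ep)^{-1}Q\|_{\mathfrak B(V^*,V)}\le C .
\end{equation}

Let $\chi$ be smooth, with $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. The function $Y=\chi e^{\kappa t}e^{-tL^\ep}QU_0$ solves
\[
\del_tY+(L^\ep-\kappa)Y=G:=\chi'e^{\kappa t}e^{-tL^\ep}QU_0,
\]
and $\|G\|_{L^2(0,\infty;X)}\le C\|U_0\|$. Its Laplace transform is $(\lambda-\kappa+L^\ep)^{-1}Q\hat G(\lambda)$. By \eqref{5.4} and the Paley--Wiener theorem, $\|Y\|_{L^2(0,\infty;X)}\le C\|U_0\|$. Integrating
\[
\tfrac12\tfrac d{dt}\|Y\|^2\le(C_0+|\kappa|)\|Y\|^2+\|G\|\|Y\|
\]
gives $\sup_t\|Y\|\le C\|U_0\|$. For $t\le1$ we use $\|e^{-tL^\ep}\|\le e^{C_0t}$.
\qed

\pf{Proof of Theorem \ref{T2}}
Assertions (i) and (ii) follow from Theorem \ref{T1} and Lemma \ref{L1}.

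For (iii), take $\Pr=1$, $\cR_1=\cR_2=0$, $\theta_*=\psi_*=0$, $h=\frac18$, and
\[
\Omega=\{1<|x|<e^h\},\qquad\bv_*=b\,\frac x{|x|^2},\qquad\frac{\pi^2}{h^2}e^{2h}<b<\frac{2\pi^2}{h^2}e^{-2h}.
\]
Such $b$ exist because $e^{1/2}<2$. The field $\bv_*$ is the gradient of a harmonic function, so it solves the stationary Navier--Stokes equations. The scalar equations decouple and are dissipative. For $u=(\phi,\bw,0,0)$, in polar coordinates $(r,\varphi)$,
\begin{equation}\label{5.5}
\re\langle Au,u\rangle=\|\nabla\bw\|^2+b\int_\Omega\frac{|w_\varphi|^2-|w_r|^2}{r^2}\,dx .
\end{equation}

Let $\dv\bw=0$. The angular Fourier modes are orthogonal for both terms of \eqref{5.5}, and the mode $m=0$ has $w_r=0$. A mode $m\ne0$ has a stream function $g(\tau)e^{im\varphi}$, where $\tau=\log r$ and $g\in H^2_0(0,h)$. For such a mode,
\begin{align*}
\|\nabla\bw\|^2&=2\pi\int_0^he^{-2\tau}|g''-m^2g|^2\,d\tau\ge4\pi m^2e^{-2h}\int_0^h|g'|^2\,d\tau\\
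&\ge\frac{2\pi^2}{h^2}e^{-2h}\cdot2\pi m^2\int_0^h|g|^2\,d\tau\ge\frac{2\pi^2}{h^2}e^{-2h}\int_\Omega\frac{|w_r|^2}{r^2}\,dx .
\end{align*}
So \eqref{5.5} is coercive on solenoidal fields, and $\sbd(-\LL)<0$.

Now let $q$ be the first nonconstant radial Neumann eigenfunction, with eigenvalue $\mu$. Its Rayleigh quotient is $\int|q_\tau|^2d\tau/\int|q|^2e^{2\tau}d\tau$, so the min-max principle gives $\mu\le\pi^2/h^2$. Since $\nabla q=\bm0$ on $\del\Omega$, formula \eqref{modes} defines $e\in E_\gamma$ with $\gamma=\sqrt\mu$. This vector spans the rotation invariant part of $E_\gamma$, so it is an eigenvector of $A_\gamma$. Its velocity is radial and satisfies $\|\nabla\bw\|^2=\mu\|\bw\|^2$. By \eqref{5.5},
\[
\re(A_\gamma e,e)\le(\mu-be^{-2h})\|\bw\|^2<0 .
\]
Hence $\kappa_*<0$, and (i) completes the proof.
\qed

\section{Proofs of Theorem \ref{T3} and Corollary \ref{C}}

Consider
\[
T(s,\lambda,\eta)=\lambda M_s+S+A(\eta):V\to V^* .
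\]
It is analytic in all its arguments, also at $s=0$, and
\begin{equation}\label{6.1}
T(\ep^2,\lambda,\eta)=D_\ep(\lambda+L^\ep(\eta))D_\ep .
\end{equation}

\begin{lem}\label{L3}
Near $(0,ia,0)$ there are analytic functions $\lambda_+,u_+,u_+^*$ of $(s,\eta)$ and an analytic function $R(s,\lambda,\eta)\in\mathfrak B(V^*,V)$ such that
\begin{equation}\label{6.2}
T^{-1}=\frac{\langle\,\cdot\,,u_+^*\rangle u_+}{\lambda-\lambda_+}+R,\qquad\langle M_su_+,u_+^*\rangle=1 .
\end{equation}
Moreover, $Tu=F$ and $\langle M_su,u_+^*\rangle=c$ hold if and only if
\begin{equation}\label{6.3}
u=cu_++RF,\qquad(\lambda-\lambda_+)c=\langle F,u_+^*\rangle .
\end{equation}
\end{lem}

\pf{Proof}
Since $\dv:\bm W\to L^2_0$ is onto, solving $T(0,ia,0)u=F$ reduces to solving the problem for $ia+\LL(0)$ on $E_0$. Thus $T(0,ia,0)$ is Fredholm of index zero. Its kernel and the annihilator of its range are spanned by the eigenfunction $u^0$ and the adjoint eigenfunction $u^{0*}$, pressures included. By simplicity we may assume $\langle M_0u^0,u^{0*}\rangle=1$.

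The map
\[
(u,c)\mapsto(Tu+cM_0u^0,\langle M_0u,u^{0*}\rangle)
\]
is then invertible at $(0,ia,0)$, and hence nearby. Write its analytic inverse as $\left(\begin{smallmatrix}H&h_+\\h_-&g\end{smallmatrix}\right)$. The operator $T$ is invertible exactly when $g\ne0$, and then $T^{-1}=H-g^{-1}h_+h_-$. At the base point, $g=0$ and $\del_\lambda g=-h_-M_0h_+=-1$. So $g$ has a simple zero $\lambda_+(s,\eta)$, which gives the expansion in \eqref{6.2}.

The vector $u_+$ spans the kernel of $T$ at $\lambda_+$, and $u_+^*$ annihilates the range. Therefore
\[
Tu_+=(\lambda-\lambda_+)M_su_+,\qquad\langle Tu,u_+^*\rangle=(\lambda-\lambda_+)\langle M_su,u_+^*\rangle .
\]
Inserting these relations into the expansion gives the normalization in \eqref{6.2} and the identities
\[
RT=I-\langle M_s\cdot,u_+^*\rangle u_+,\qquad TR=I-\langle\cdot,u_+^*\rangle M_su_+,\qquad\langle M_sR\,\cdot,u_+^*\rangle=0 .
\]
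They extend to $\lambda=\lambda_+$ by continuity, and they imply \eqref{6.3}.
\qed

\pf{Proof of Theorem \ref{T3}}
We have $\|A(\eta)-A(0)\|_{\mathfrak B(V,V^*)}\le C|\eta|$. A Neumann series therefore shows that \eqref{res}, and the eigenvalue count in any fixed disc of Theorem \ref{T1}\,(ii), persist for small $|\eta|$, uniformly in $\ep$. So $-L^\ep(\eta)$ has exactly two eigenvalues in $\{\re\lambda\ge-\kappa\}$. By \eqref{6.1} and Lemma \ref{L3} they are $\lambda_\pm$, with projections $P_\pm$. As in \eqref{5.4},
\begin{equation}\label{6.4}
(\lambda+L^\ep(\eta))^{-1}=\sum_\pm\frac{P_\pm}{\lambda-\lambda_\pm}+R^\ep(\lambda)\qquad(\re\lambda\ge-\kappa).
\end{equation}
Here $R^\ep$ is holomorphic, and $P_\pm$ and $R^\ep(\lambda)$ are uniformly bounded in $\mathfrak B(V^*,V)$.

Differentiating $T(s,\lambda_+,0)u_+=0$ in $s$ and pairing with $u_+^*$ gives \eqref{der}. By the transversality in (H), the map
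\[
\Xi_s(\omega,\eta)=i\omega-\lambda_+(s,\eta)
\]
is a diffeomorphism from a neighborhood of $(a,0)\in\mathbb R^2$ onto a neighborhood of $0\in\mathbb C$, depending analytically on $s$. Setting $(\omega_c,\eta_c)=\Xi_s^{-1}(0)$ completes the proof of (i).

For (ii), the equation reads $(ik\omega+L^\ep(\eta))U_k=F_k$. For small $\ep$ and $\eta$, we have $|ik\omega-\lambda_+|\ge a/4$ if $k\ne1$, and $|ik\omega-\lambda_-|\ge a/4$ if $k\ne-1$. The condition $\mathcal PF=\mathcal PU=0$ removes the two remaining singular terms of \eqref{6.4}. Hence $U_k$ is uniquely determined, and
\begin{equation}\label{6.5}
\|U_k\|_V\le C\|F_k\|_{V^*}.
\end{equation}
Parseval's identity gives the $L^2(V)$ bound. The supremum is then controlled through
\[
\tfrac\omega2\tfrac d{dt}\|U\|^2\le C_0\|U\|^2+\|F\|_{V^*}\|U\|_V
\]
and periodicity.

For (iii), formula \eqref{6.4} shows that the resolvent acts on the $k$th Fourier coefficient as
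\[
\sum_\pm\frac{P_\pm}{\lambda+i(k\mp1)\omega_c}+R^\ep(\lambda+ik\omega_c).
\]
Its singularities are simple poles at the points of $i\omega_c\mathbb Z$, with residues of rank two.

If $\kappa>\min\{\Lambda,\kappa_*\}$, the persistence of Theorem \ref{T1}\,(ii) gives an eigenvalue of $-L^\ep(\eta_c)$ with real part in $(-\kappa,0)$ for all small $\ep$. It is also an eigenvalue of $-B^\ep$, with a time independent eigenfunction.
\qed

\pf{Proof of Corollary \ref{C}}
The value of $\kappa_*$ comes from Remark \ref{R1}. For $(j,l)\ne(0,0)$, let $X_{jl}$ be the block in which
\begin{gather*}
\phi\in\mathbb C\cos\alpha jx_1\cos l\pi x_2,\qquad w^1\in\mathbb C\sin\alpha jx_1\cos l\pi x_2,\\
w^2,\theta,\psi\in\mathbb C\cos\alpha jx_1\sin l\pi x_2 .
\end{gather*}
The blocks are mutually orthogonal and reduce $S$, $A(\eta)$ and $P_\pm$. So \eqref{per} holds on each block with the same constant. Squaring it, multiplying by $\alpha^2j^2+\pi^2l^2$ and summing gives \eqref{H2}.

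At $(s,\eta)=(0,0)$, simplicity and \eqref{6.2} force $u_+$ and $u_+^*$ into the same block. Put $b=\cR_1\theta_+-\cR_2\psi_+$. The divergence of the velocity equation is $\Delta\phi_+=\del_{x_2}b$. If $\phi_+=0$, then $b=0$ by the boundary condition. It follows that $ia\bw_+=\Pr\Delta\bw_+$, so $\bw_+=\bm0$, and then $\theta_+=\psi_+=0$, which is impossible. The same argument gives $\phi_+^*\ne0$.

The pressures in a block form a one-dimensional space, so $(\phi_+,\phi_+^*)\neq0$. By \eqref{der} and the identity $\Xi_s(\omega_c,\eta_c)=0$, we get $(\omega_c'(0),\eta_c'(0))\ne(0,0)$.

To prove \eqref{old}, consider one Fourier coefficient in time, of frequency $\tau=k\omega$. Put
\[
m=\|F\|_{V^*}+\ep^3\|\nabla f\|+\ep\|\bm F\| .
\]
By \eqref{6.5}, $\|\bu\|_{\bm V}\le Cm$. The equation $i\tau\ep^2\phi+\dv\bw=\ep^2f$ then gives $\ep^2|\tau|\|\phi\|\le Cm$. Testing the other equations with $\bu$ and taking imaginary parts, we find
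\[
|\tau|\|\bu\|^2\le C\|\bu\|^2+\|\phi\|\|\dv\bw\|+\|\bm F\|\|\bu\| .
\]
Multiplication by $\ep^2|\tau|$ yields $\ep|\tau|\|\bu\|\le Cm$. Hence $\bm g=-\Delta\bw+\nabla\phi$ satisfies $\ep\|\bm g\|\le Cm$.

In each block the gradient part of $\Delta\bw$ is $\nabla\dv\bw$. So the gradient part of $\bm g$ is $(1+i\ep^2\tau)\nabla\phi-\ep^2\nabla f$, and therefore
\[
(\ep+\ep^3|\tau|)\|\nabla\phi\|\le Cm .
\]
The equations now give $\ep\|\Delta\bu\|\le Cm$. Summing over $k$ proves the $L^2$ bounds. The suprema follow by integrating $\frac d{dt}\ep^4\|\nabla\phi\|^2$ and $\frac d{dt}\ep^2\|\nabla\bu\|^2$.
\qed

\section{Proof of Theorem \ref{T4}}

Let $(s,\omega,\eta)$ be close to $(0,a,0)$, with $s\ge0$. Define the Fourier multiplier $\cG=(G_k)$ by
\[
G_k=T(s,ik\omega,\eta)^{-1}\ \ (k\ne\pm1),\qquad G_1=R(s,i\omega,\eta),\qquad G_{-1}=\ov{G_1}.
\]

\begin{lem}\label{L4}
The following bounds are uniform in the parameters. If $(\phi,\bu)=G_k(0,\bm F)$, then $\|\bu\|_{\bm V}\le C\|\bm F\|_{\bm V^*}$. The operator $G_k$ and its first derivatives in $(s,\omega,\eta)$ have norm at most $C(1+|k|)^5$ in $\mathfrak B(V^*,V)$.
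\end{lem}

\pf{Proof}
For $k=\pm1$ this follows from Lemma \ref{L3}. Let $k\ne\pm1$ and $s>0$. The first bound follows from \eqref{6.1} and \eqref{6.4}. Then \eqref{infsup} gives $\|\phi\|\le C(1+|k|)\|\bm F\|_{\bm V^*}$.

For general data $(g,\bm F)$, subtract $(0,\mathcal Bg,0,0)$ from the solution. This leaves data of the form $(0,\bm F')$ with $\|\bm F'\|_{\bm V^*}\le C(1+|k|)\|(g,\bm F)\|_{V^*}$. Hence $\|G_k\|\le C(1+|k|)^2$.

Since $T$ is continuous in $s$, invertibility and both bounds extend to $s=0$. Finally, $\del G_k=-G_k(\del T)G_k$ and $\|\del T\|\le C(1+|k|)$.
\qed

Differentiating $\cG$ thus costs derivatives in time. We absorb this loss with the seminorms
\[
[u]_m=\sum_ke^{m|k|}\|\bu_k\|_{\bm V},\qquad m=0,1,2 .
\]
They satisfy
\begin{equation}\label{7.1}
\sum_ke^{m|k|}\|N(u,u')_k\|_{V^*}\le C[u]_m[u']_m .
\end{equation}
Put
\[
z_\pm=e^{\pm it}u_\pm(s,\eta),\qquad z=z_++z_-,\qquad\ell_\pm(F)=\langle F_{\pm1},u_\pm^*(s,\eta)\rangle .
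\]
For $\zeta=c_+z_++c_-z_-$ define, at $(\omega,\eta)=(\omega_c(s),\eta_c(s))$,
\[
\mathcal C_\pm(\zeta)=-\ell_\pm\big(N(\zeta,\cG N(\zeta,\zeta))+N(\cG N(\zeta,\zeta),\zeta)\big).
\]
Counting frequencies shows that
\begin{equation}\label{beta}
\mathcal C_+(\zeta)=\beta(s)c_+^2c_-,\qquad\mathcal C_-(\zeta)=\ov{\beta(s)}\,c_+c_-^2 .
\end{equation}
This defines $\beta(s)$. Only $G_0$ and $G_{\pm2}$ enter, so $\beta$ is analytic.

\pf{Existence and convergence}
We look for a solution with $\langle M_su_1,u_+^*\rangle=\delta\neq0$, and write
\[
u=\delta z+\delta^2y,\qquad(\omega,\eta)=\Xi_s^{-1}(\delta^2\xi).
\]
Note that $\ell_+N(z,z)=0$, because $N(z,z)$ has only even frequencies. By \eqref{6.3}, equation \eqref{NL} with this normalization is equivalent to
\begin{align}
y&=-\cG N(z+\delta y,z+\delta y),\label{7.3}\\
\xi&=-\ell_+\big(N(z,y)+N(y,z)+\delta N(y,y)\big).\label{7.4}
\end{align}
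These equations make sense at $\delta=0$ too. Their right-hand sides do not involve the pressure of $y$. We therefore solve for the other components and recover the pressure from \eqref{7.3}.

Let $y'$ be the right side of \eqref{7.3}, and let $\xi'$ be the right side of \eqref{7.4} evaluated at $y'$. By Lemma \ref{L4} and \eqref{7.1}, we can choose first $K_1$, then $K_2$, and then $\delta_1$ so that $(y,\xi)\mapsto(y',\xi')$ preserves the set
\[
\{y\text{ real},\ [y]_2\le K_1,\ |\xi|\le K_2\}.
\]
By Fatou's lemma this set is complete for the distance $[y-\tilde y]_1+|\xi-\tilde\xi|$.

Consider two sets of data, and let $v=z+\delta y$ and $\tilde v=\tilde z+\tilde\delta\tilde y$. We write
\begin{equation}\label{7.5}
y'-\tilde y'=-(\cG-\tilde\cG)N(v,v)-\tilde\cG\big(N(v,v)-N(\tilde v,\tilde v)\big).
\end{equation}
The parameters $(\omega,\eta)$ differ by at most $C(\delta^2|\xi-\tilde\xi|+|s-\tilde s|+|\delta-\tilde\delta|)$. Since $(1+|k|)^5e^{|k|}\le Ce^{2|k|}$, Lemma \ref{L4} gives
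\begin{multline}\label{7.6}
[y'-\tilde y']_1+|\xi'-\tilde\xi'|\le C|\delta|\big([y-\tilde y]_1+|\xi-\tilde\xi|\big)\\+C\big(|s-\tilde s|+|\delta-\tilde\delta|\big).
\end{multline}
For small $\delta_1$ there is thus a unique fixed point, and it is Lipschitz in $(s,\delta)$. By \eqref{7.3} and Lemma \ref{L4}, the full vector $y$, pressure included, is bounded and Lipschitz in $(s,\delta)$ in every $C^m(\mathbb T;V)$. Comparison with $\delta=0$ gives
\begin{equation}\label{7.7}
y=-\cG N(z,z)+O(\delta),\qquad\xi=-\beta(s)+O(\delta).
\end{equation}
This proves the existence statement and the expansions in (i).

Comparison with $s=0$ proves (ii). For the second estimate there, note that
\[
(\omega,\eta)-(\omega_c,\eta_c)=\Xi_s^{-1}(\delta^2\xi)-\Xi_s^{-1}(0),
\]
and that $\Xi_s^{-1}$ is analytic in all its variables.

\pf{Uniqueness}
Let $u$ be a solution as in the last sentence of (i), so that $[u]_0\le Cr_1$. After a time translation, $\delta:=\langle M_su_1,u_+^*\rangle\ge0$. Estimating $\phi_1$ by \eqref{infsup} shows that $\delta\le Cr_1$.

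By \eqref{6.3}, $u=\delta z-\cG N(u,u)$. Hence $[u]_0\le C\delta$ if $r_1$ is small, and $u\ne0$ forces $\delta>0$. The associated pair $(\tilde y,\tilde\xi)$ solves \eqref{7.3}--\eqref{7.4} and satisfies $[\tilde y]_0+|\tilde\xi|\le C$.

Apply \eqref{7.5}, taking for $(y,\xi)$ the fixed point constructed above with the same $s$ and $\delta$. The difference $\cG-\tilde\cG$ acts only on that fixed point. So \eqref{7.6} holds with $[\cdot]_0$ in place of $[\cdot]_1$, and the two solutions coincide when $r_1$ is small.

\pf{Stability}
Write $B=B^\ep(\omega^\ep_\delta,\eta^\ep_\delta)$ and $B^\ep_\delta=B+\delta N'$, where
\[
N'=N(v,\cdot)+N(\cdot,v),\qquad v=z+\delta y .
\]
The operator $N':L^2(V)\to L^2(V^*)$ is uniformly bounded. Multiplication by $e^{it}$ shifts the spectrum by $i\omega$, so we may assume $|\im\lambda|\le\omega/2$.

For such $\lambda$ with $\re\lambda\ge-\kappa$, formula \eqref{6.4} shows that $\cG(\lambda)=(\lambda+B)^{-1}(I-\mathcal P)$ is holomorphic and uniformly bounded from $L^2(V^*)$ to $L^2(V)$. On data of the form $(0,\bm F)$, the operators $\cG(0)$ and $\cG$ differ only by the factor $\ep$ in the pressure, which $N$ does not see.

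Solve the $(I-\mathcal P)$-part of $(\lambda+B^\ep_\delta)U=F$ by a Neumann series. It follows that $\lambda$ lies in the spectrum exactly when the $2\times2$ matrix
\[
\mathcal D_{jk}(\lambda)=(\lambda+\delta^2\xi_j)I_{jk}+\delta\,\ell_j\big(N'(I+\delta\cG(\lambda)N')^{-1}D_\ep z_k\big),\qquad j,k\in\{+,-\},
\]
is singular. Here $\xi_+=\xi$ and $\xi_-=\ov\xi$.

Let $N_0'=N(z,\cdot)+N(\cdot,z)$. Then $N_0'z_k$ has only even frequencies, so $\ell_j(N_0'z_k)=0$. Hence $\mathcal D(\lambda)=\lambda I+O(\delta^2)$, and every zero of $\det\mathcal D$ has the form $\lambda=\delta^2\tau$ with $|\tau|\le C$. For bounded $\tau$,
\begin{align*}
\delta^{-2}\mathcal D_{jk}&=(\tau+\xi_j)I_{jk}+\ell_j\big(N(y,z_k)+N(z_k,y)\big)\\
&\quad-\ell_j(N_0'\cG N_0'z_k)+O(\delta).
\end{align*}
By \eqref{7.7}, the two terms containing $\ell_j$ add up to $\del\mathcal C_j/\del c_k$ at $c_+=c_-=1$, up to $O(\delta)$. With \eqref{beta} and \eqref{7.7}, this gives
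\[
\delta^{-2}\mathcal D=\tau I+\begin{pmatrix}\beta&\beta\\\ov\beta&\ov\beta\end{pmatrix}+O(\delta),\qquad\delta^{-4}\det\mathcal D=\tau(\tau+2\re\beta)+O(\delta),
\]
uniformly in $\ep$.

For small $s$, $\re\beta(s)$ is bounded away from zero. By Rouch\'e's theorem there are exactly two zeros, both simple, within $O(\delta)$ of $0$ and of $-2\re\beta(s)$ respectively. The first is exactly $0$, because $D_\ep\del_tu^\ep_\delta$ is a nonzero element of the kernel of $B^\ep_\delta$. This proves (iii).
\qed

\end{document}
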